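\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\ia}{\mathrm{ia}}
\newcommand{\ea}{\mathrm{ea}}
\newcommand{\wT}{\widetilde{T}}

\begin{document}

\title{A short proof of the permutation Tutte inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beke, Cs\'aji, Csikv\'ari and Pituk showed that the permutation Tutte
polynomial of a bipartite graph $H=(A,B,E)$ with no isolated vertex satisfies
$\wT_H(x,0)\wT_H(0,x)>1$ for $x\geq 2.9243$. We give a short proof of their
theorem by bounding the two factors separately: for
$x\geq \frac{3+\sqrt5}{2}=2.618\ldots$ we have
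$$\wT_H(x,0)\geq (x-1)^{|A|-|B|}.$$
The proof consists of a change of variables and an induction. It uses no
correlation inequality, no case analysis of degrees and no numerical estimates.
\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial of a matroid $M$ with ground set $E$ and rank function $r$
is
$$T_M(x,y)=\sum_{S\subseteq E}(x-1)^{r(E)-r(S)}(y-1)^{|S|-r(S)}.$$
A conjecture of Merino and Welsh \cite{MW} on graphs, in the multiplicative form
due to Conde and Merino \cite{CM}, leads to the following question. For which
$x$ does
\begin{equation}\label{eq:MW}
T_M(x,0)T_M(0,x)\geq T_M(1,1)^2
\end{equation}
hold whenever $M$ has neither loops nor coloops? Jackson \cite{Jackson} showed
that $x=3$ is such a value. Beke, Cs\'aji, Csikv\'ari and Pituk \cite{BCCP} went
below $3$ with the help of the following polynomial.

\begin{Def}[\cite{BCCP}]
Let $H=(A,B,E)$ be a bipartite graph on $m$ vertices. Given a labelling $\pi$ of
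the vertices by distinct numbers, call a vertex \emph{active} if its label
exceeds the labels of all its neighbours. Write $\ia(\pi)$ for the number of
active vertices in $A$, and $\ea(\pi)$ for the number of those in $B$. The
\emph{permutation Tutte polynomial} of $H$ is
$$\wT_H(x,y)=\frac{1}{m!}\sum_{\pi}x^{\ia(\pi)}y^{\ea(\pi)},$$
where $\pi$ runs over the bijections $A\cup B\to\{1,\dots,m\}$.
\end{Def}

Their main result, which implies \eqref{eq:MW} for the same values of $x$, reads
as follows.

\begin{Th}[Beke, Cs\'aji, Csikv\'ari and Pituk \cite{BCCP}]\label{main}
Let $H$ be a non-empty bipartite graph with no isolated vertex, and let
$x\geq 2.9243$. Then
$$\wT_H(x,0)\wT_H(0,x)>1.$$
\end{Th}

The purpose of this paper is to give a simple proof of Theorem~\ref{main}. We
derive it from a bound on a single factor, in which the edges of $H$ do not
appear.

\begin{Th}\label{one-sided}
Let $H=(A,B,E)$ be a bipartite graph with no isolated vertex in $B$, and let
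$x\geq\frac{3+\sqrt5}{2}$. Then
$$\wT_H(x,0)\geq (x-1)^{|A|-|B|}.$$
\end{Th}

Exchanging $A$ and $B$ turns the right-hand side into its reciprocal, so
Theorem~\ref{main} will follow at once, even for all
$x>\frac{3+\sqrt5}{2}=2.618\ldots$

Let us compare this with the earlier proofs. The one in \cite{BCCP} combines
Harris' correlation inequality \cite{Harris} with a gluing lemma, the study of a
minimal counterexample, asymptotics for complete bipartite graphs and a
numerical estimate. Csikv\'ari \cite{Csikvari} lowered the constant to $2.355$
by finer degree estimates and numerical tables. Li, Ge and Ma \cite{LGM} showed
that the optimal constant is $2.23375\ldots$, the real root of
$2x^3-7x^2+7x-3$. All three proofs apply Harris' inequality to obtain a product
of local terms, and then estimate these terms as functions of the degrees.
Settling for a weaker constant makes the second step easier, but removes neither
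step. Our proof needs neither of them, and it relies on no earlier result. It
does not reach the constants of \cite{Csikvari,LGM}.

For matroids, the optimal constant in \eqref{eq:MW} is $2.22668\ldots$, the
largest root of $x^3-9x+9$. The counterexamples below this value are from
\cite{false}, and the inequality is due to Liu \cite{Liu}. Chen and Xie
\cite{CX} gave a short proof of it by deletion and contraction. Their argument
concerns $T_M$ only and does not give Theorem~\ref{main}.

Several of our steps have predecessors. Uniform random labels, the removal of the
vertex with the smallest label, and a description of one coefficient of $\wT_H$
as a volume all occur in \cite{BCCP}. We discard part of a domain of
integration, as is done in \cite{Csikvari,LGM}. Our cutoff corresponds to the
value $1/(x-1)$ used in \cite{LGM}, where vertices are also classified by their
number of pendant neighbours. To our knowledge, the formula of
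Lemma~\ref{volume}, the induction of Lemma~\ref{induction} and
Theorem~\ref{one-sided} are new.
\bigskip

\noindent\textbf{Notations.}
We write $N(v)$ for the set of neighbours of $v$, and call a vertex
\emph{pendant} if its degree is $1$. We use the convention $0^0=1$. For a fixed
$x>1$ we put
$$\lambda=x-1\qquad\text{and}\qquad
g(z)=\min(\lambda z,\ x-z)\quad (0\leq z\leq x).$$
For a vector $w=(w_i)_{i\in A}$ and a vertex $j\in B$ we put
$W_j=\max_{i\in N(j)}w_i$.
\bigskip

\noindent\textbf{Organization of this paper.}
Section~\ref{sect: volume} expresses $\wT_H(x,0)$ as an integral, and
Section~\ref{sect: bound} bounds this integral. These two sections contain the
whole proof of both theorems. Section~\ref{sect: Tutte} deduces \eqref{eq:MW},
and Section~\ref{sect: remarks} shows that the constant of
Theorem~\ref{one-sided} cannot be lowered.

\section{A volume formula}\label{sect: volume}

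In this section, we eliminate the labels of $B$. The idea is that giving weight
$x$ to an active vertex amounts to stretching, by the factor $x$, the interval
of labels for which it is active.

\begin{Lemma}\label{volume}
If $x>1$ and $H$ has no isolated vertex in $B$, then
$$\wT_H(x,0)=\lambda^{-|B|}\int_{[0,x]^A}\prod_{j\in B}g(W_j)\,dw.$$
\end{Lemma}

\begin{proof}
We show that both sides equal the volume of the set of points
$(w,t)\in[0,x]^A\times[0,1]^B$ such that
\begin{enumerate}
\item[(i)] $w_i+\lambda t_j\leq x$ for every edge $ij$, and
\item[(ii)] every $j\in B$ has a neighbour $i$ with $w_i\geq t_j$.
\end{enumerate}
For fixed $w$, these conditions say that
$t_j\leq\min\left(W_j,(x-W_j)/\lambda\right)=g(W_j)/\lambda$ for every $j\in B$.
Since $0\leq g\leq\lambda$, the volume equals the right-hand side.

Now fix $t$, and let $\mu_i=\max_{j\in N(i)}t_j$, with $\mu_i=0$ if $i$ is
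isolated. Condition (i) says that $w_i\leq x-\lambda\mu_i=\mu_i+x(1-\mu_i)$. We
parametrize this range of $w_i$ by $s_i\in[0,1]$, setting
$$w_i=\begin{cases}
s_i & \text{if } s_i\leq \mu_i,\\
\mu_i+x(s_i-\mu_i) & \text{if } s_i>\mu_i.
\end{cases}$$
Regard $(s,t)$ as a labelling of $H$; ties form a null set. The second case
occurs exactly when $i$ is active, so the Jacobian is $x^{\ia(s,t)}$. For an
edge $ij$ we have $t_j\leq\mu_i$, so $w_i\geq t_j$ if and only if $s_i\geq t_j$.
Thus (ii) says that $\ea(s,t)=0$, and the volume is
$$\int_{[0,1]^{A\cup B}}x^{\ia(s,t)}\,0^{\ea(s,t)}\,ds\,dt.$$
This is $\wT_H(x,0)$, because all orderings of the coordinates occupy the same
volume in the unit cube.
\end{proof}

\begin{Ex}
The graph of $g$ bounds a triangle of base $x$ and height $\lambda$. So for a
single edge the lemma gives $x/2$, in agreement with
$\wT_{K_2}(x,y)=(x+y)/2$.
\end{Ex}

\section{The lower bound}\label{sect: bound}

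In this section, we assume that $x\geq\frac{3+\sqrt5}{2}$, that is,
$\lambda\geq 1+1/\lambda$. Our goal is to show that the integrand of
Lemma~\ref{volume} has average at least $1$ on the smaller cube $[0,\lambda]^A$.
We begin with one variable. For $0\leq u\leq\lambda$ and an integer $k\geq0$,
let
$$I_k(u)=\int_u^{\lambda}g(z)^k\,dz.$$

\begin{figure}[htp]
\begin{tikzpicture}[scale=1.8]
\fill[gray!20] (0,0)--(0,1)--(0.618,1)--cycle;
\fill[gray!50] (0.618,1)--(1,1.618)--(1.618,1)--cycle;
\draw[->] (0,0)--(2.9,0);
\draw[->] (0,0)--(0,1.85);
\draw[thick] (0,0)--(1,1.618)--(2.618,0) node[below]{$x$};
\draw[dashed] (0,1) node[left]{$1$}--(1.618,1);
\draw[dotted] (0,1.618) node[left]{$\lambda$}--(1,1.618)--(1,0) node[below]{$1$};
\draw[dotted] (0.618,1)--(0.618,0) node[below]{$1/\lambda$};
\draw[dotted] (1.618,1)--(1.618,0) node[below]{$\lambda$};
\end{tikzpicture}
\caption{The function $g$ and the two triangles.}\label{fig}
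\end{figure}

\begin{Lemma}\label{triangles}
For $0\leq u\leq\lambda$ we have $I_0(u)\leq I_1(u)\leq I_2(u)\leq\cdots$.
\end{Lemma}

\begin{proof}
Since $(g^k-1)(g-1)\geq0$, we have $g^{k+1}-g^k\geq g-1$, so it suffices to show
that $\int_u^\lambda(g-1)\geq0$. On $[0,1/\lambda]$ the graph of $g$ lies below
level $1$ and cuts off a triangle of area $1/(2\lambda)$, see Figure~\ref{fig}.
On $[1/\lambda,\lambda]$ it lies above level $1$ and cuts off a triangle of base
$\lambda-1/\lambda\geq1$ and height $\lambda-1\geq1/\lambda$. The second area is
at least the first, which gives the claim for every $u$.
\end{proof}

\begin{Lemma}\label{induction}
Suppose that $H$ has no isolated vertex in $B$, and let $k_i$ be the number of
pendant neighbours of $i\in A$. Then for $0\leq u\leq\lambda$ we have
$$F_H(u):=\int_{[u,\lambda]^A}\prod_{j\in B}g(W_j)\,dw\ \geq\
\prod_{i\in A}I_{k_i}(u).$$
\end{Lemma}

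\begin{proof}
We use induction on $|A|$. If $A$ is empty, then so is $B$, and both sides are
$1$. Otherwise, for $i\in A$ let $H_i$ be obtained from $H$ by deleting $i$ and
its pendant neighbours. No remaining vertex of $B$ is isolated in $H_i$, and
every $\ell\in A\setminus\{i\}$ has at least $k_\ell$ pendant neighbours there.
So the induction hypothesis and Lemma~\ref{triangles} give
$F_{H_i}\geq\prod_{\ell\neq i}I_{k_\ell}$ on $[0,\lambda]$.

Split the cube $[u,\lambda]^A$ according to which coordinate is the smallest. If
it is $w_i=z$, then each pendant neighbour of $i$ contributes the factor $g(z)$,
and deleting $i$ changes none of the other maxima $W_j$. Hence
$$F_H(u)=\sum_{i\in A}\int_u^\lambda g(z)^{k_i}F_{H_i}(z)\,dz
\geq\int_u^\lambda\sum_{i\in A}g(z)^{k_i}\prod_{\ell\neq i}I_{k_\ell}(z)\,dz
=\prod_{i\in A}I_{k_i}(u).$$
The last step is the product rule, as $I_k'=-g^k$ and $I_k(\lambda)=0$.
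\end{proof}

\begin{proof}[Proof of Theorem~\ref{one-sided}]
Since $g\geq 0$, Lemmas~\ref{volume}, \ref{induction} and \ref{triangles}, in
this order, give
\[
\lambda^{|B|}\,\wT_H(x,0)\geq F_H(0)\geq\prod_{i\in A}I_{k_i}(0)
\geq I_0(0)^{|A|}=\lambda^{|A|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By definition, $\wT_H(0,x)=\wT_{H'}(x,0)$ for $H'=(B,A,E)$. Applying
Theorem~\ref{one-sided} to $H$ and to $H'$, we get
$$\wT_H(x,0)\wT_H(0,x)\geq\lambda^{|A|-|B|}\lambda^{|B|-|A|}=1
\qquad\text{for } x\geq\tfrac{3+\sqrt5}{2}.$$
The left-hand side is a polynomial with non-negative coefficients. It has no
constant term, because the vertex with the largest label is always active.
Therefore it is strictly increasing for $x>0$, and it exceeds $1$ for all
$x>\frac{3+\sqrt5}{2}$, in particular for $x\geq2.9243$.
\end{proof}

\section{Consequences for the Tutte polynomial}\label{sect: Tutte}

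In this section, we pass to matroids. Since Theorem~\ref{one-sided} is linear in
$\wT_H$, it can simply be summed over the bases, and the Cauchy--Schwarz step of
\cite{BCCP} is not needed.

\begin{Cor}
Let $M$ be a loopless matroid of rank $r$ on $m$ elements, and let
$x\geq\frac{3+\sqrt5}{2}$. Then
$$T_M(x,0)\geq(x-1)^{2r-m}\,T_M(1,1).$$
If $M$ has no coloops either, then \eqref{eq:MW} holds.
\end{Cor}

\begin{proof}
We use the activity expansion of Tutte \cite{Tutte} and Crapo \cite{Crapo}. It
states that for every linear order of the ground set $E$ we have
$T_M(x,y)=\sum_S x^{p(S)}y^{q(S)}$, where $S$ runs over the bases, $p(S)$ counts
the elements of $S$ that are largest in their fundamental cocircuit, and $q(S)$
counts the elements outside $S$ that are largest in their fundamental circuit.

Let $H[S]$ be the bipartite graph with classes $A=S$ and $B=E\setminus S$ in
which $e\in A$ and $f\in B$ are adjacent if $S-e+f$ is a basis. An element
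together with its neighbours forms its fundamental cocircuit or circuit. So
$p(S)$ and $q(S)$ count the active vertices in $A$ and $B$, and averaging over
all orders, as in \cite{BCCP}, gives
$$T_M(x,y)=\sum_S\wT_{H[S]}(x,y).$$
An isolated vertex in $B$ would be a loop of $M$. Hence Theorem~\ref{one-sided}
applies to each of the $T_M(1,1)$ terms, with $|A|-|B|=2r-m$, and the first
claim follows. If $M$ has no coloops, then the first claim for the dual matroid
reads $T_M(0,x)\geq(x-1)^{m-2r}T_M(1,1)$. The product of the two bounds is
\eqref{eq:MW}.
\end{proof}

\section{Concluding remarks}\label{sect: remarks}

The constant of Theorem~\ref{one-sided} is best possible. To see this, let
$2\leq x<\frac{3+\sqrt5}{2}$, and put
$$G(z)=\int_0^z g\qquad\text{and}\qquad
c=G(\lambda)=\frac{\lambda x-1}{2}.$$
Then $0<c<\lambda$. On $[1,x]$ we have $g(z)=1+\lambda-z\leq e^{\lambda-z}$.
Moreover, $G$ is concave there, so
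$G(z)\leq c+z-\lambda\leq ce^{(z-\lambda)/c}$. As $g$ and $G$ both increase on
$[0,1]$, it follows that $g^{1/c}G\leq c$ on all of $[0,x]$.

Now take the complete bipartite graph with classes of sizes $n$ and
$q=\lceil n/c\rceil$, call the first class $A$, and attach a new pendant vertex
to each vertex of $A$. Graphs of this shape were used as counterexamples in
\cite{BCCP}. For the resulting graph $H$, Lemma~\ref{volume} with
$z=\max_{i\in A}w_i$ gives
$$\lambda^{|B|}\,\wT_H(x,0)=n\int_0^x g(z)^{q+1}G(z)^{n-1}\,dz=O(nc^n),$$
which is less than $\lambda^{|A|}=\lambda^n$ for large $n$.

Thus the optimal constant of \cite{LGM} cannot be reached through the inequality
of Theorem~\ref{one-sided}. Lemma~\ref{volume}, however, is an identity for
every $x>1$. We do not know whether it also leads to a shorter proof of that
sharp result.

\end{document}
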